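\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}_{\sigma}}

\begin{document}

\title{On isoperimetric balls for the exponential law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be the probability measure on $\R^n$, $n\geq2$, with density proportional to $e^{-|x|}$. We prove that the centered ball of radius $R$ is isoperimetric for $\mu$ if $R\geq n+3$, in which case it is the only minimizer of its measure, and that it is not isoperimetric if $R<n+1$. This solves the isoperimetric problem for $\mu$ for all measures outside an interval of length $O(n^{-1/2})$ around $1/2$. The main tool is a stability lemma of the kind used by Nunes and Barbosa for free boundary hypersurfaces.
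\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq2$ and put $m=n-1$. The exponential law on $\R^n$ is the probability measure $d\mu=Z^{-1}e^{-|x|}dx$. The perimeter of a set $F$ is $P(F)=Z^{-1}\int_{\partial^*F}e^{-|x|}d\mathcal H^m$, and the isoperimetric profile is $I(v)=\inf\{P(F):\mu(F)=v\}$. A set attaining this infimum is called isoperimetric, and then its complement is isoperimetric too. Sets are identified up to null sets. If $B_R$ is the ball of radius $R$ centered at the origin, then
\[
P(B_R)=g(R):=\frac{R^me^{-R}}{m!},\qquad \mu(\R^n\setminus B_R)=G(R):=\int_R^\infty g(t)\,dt .
\]

Exact solutions of the isoperimetric problem are known for few log-concave measures. The main examples are the Gaussian measure \cite{Bo,ST} and the measures on the line \cite{BH}, where half-spaces minimize. For centered balls there is the following criterion.

\begin{theorem}[Rosales--Ca\~nete--Bayle--Morgan \cite{RCBM}]
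For a smooth radial density $e^{\psi(|x|)}$, the ball $B_R$ is stable under volume preserving variations if and only if $\psi''(R)\geq0$.
\end{theorem}

Chambers \cite{Ch} showed that all centered balls are isoperimetric when the density is smooth, radial and log-convex. This does not cover $e^{-|x|}$, which is log-concave. The exponential law is the borderline case of the criterion: every centered ball is stable, but infinitesimal translations are null directions, so the second variation decides nothing. Our main result is the following.

\begin{theorem}\label{main}
Let $n\geq2$.
\begin{itemize}
\item[(a)] If $R\geq n+3$, then $\R^n\setminus B_R$ is the unique isoperimetric set of measure $G(R)$. Equivalently, $B_R$ is the unique isoperimetric set of its measure.
\item[(b)] If $R<n+1$, then $B_R$ is not isoperimetric.
\end{itemize}
\end{theorem}

In high dimension, part (a) covers almost all measures.

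\begin{corollary}\label{C1}
Let $v_n=G(n+3)$. Then $I(v)=I(1-v)=g(G^{-1}(v))$ for $0<v\leq v_n$, and
\[
0<\frac12-v_n\leq\frac{4}{\sqrt{2\pi(n-1)}}\,.
\]
\end{corollary}

It also gives the sharp concentration inequality. Write $E_t$ for the open $t$-neighborhood of $E$.

\begin{corollary}\label{C2}
If $E$ is a Borel set with $\mu(E)\geq\mu(B_R)$ and $R\geq n+3$, then $\mu(E_t)\geq\mu(B_{R+t})$ for all $t>0$.
\end{corollary}

The closest earlier work is that of Kolesnikov and Zhdanov \cite{KZ}. They reduced the problem for radial measures to an ordinary differential equation and described the minimizers of planar exponential power laws numerically. Jerison \cite{J} cites their examples as evidence that log-concave measures can have bounded isoperimetric sets. Huet \cite{Hu} estimated the profile of radial log-concave measures up to constants. To our knowledge, no isoperimetric set of the exponential law had been rigorously identified in any dimension $n\geq2$. We do not decide the radii $n+1\leq R<n+3$, nor do we identify the minimizers of measure between $v_n$ and $1-v_n$.

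The proof starts from an idea of Nunes \cite{N}, in the form given to it by Barbosa \cite{B} for free boundary hypersurfaces in a ball. The components of the unit normal generate translations, and the index form has negative trace on them. This can be traded for a stability inequality with no volume constraint. Barbosa applies that inequality to the support function and, following Ros and Vergasta \cite{RV}, concludes that the hypersurface is starshaped. Our hypersurfaces have no boundary, and the negative trace comes from the Hessian of $|x|$. The resulting inequality is Lemma \ref{L}. Starshapedness then gives a sign to two integral formulas. The first, in the tradition of Jellett \cite{Je}, forces a minimizer to be a sphere when its Lagrange multiplier is large enough. The second gives a differential inequality for the profile, in the manner of \cite{BP,Ba,SZ}, which bounds the multiplier from below.

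\section{A Nunes Type Lemma for the Exponential Law}

We first recall some standard facts. Since $\mu$ is finite, compactness in $BV_{loc}$ shows that isoperimetric sets exist and that $I$ is lower semicontinuous on $(0,1)$. Let $F$ be isoperimetric, with $\mu(F)=v\in(0,1)$. As the density is positive and Lipschitz, $F$ is locally an almost minimizer of Euclidean perimeter. Its boundary therefore has area $O(t^m)$ in small balls of radius $t$, and is a $C^1$ hypersurface outside a closed set of dimension at most $n-8$. This hypersurface is smooth away from the origin \cite{T,M}.

Let $\Sigma$ be the regular part of $\partial F$ with the origin removed, and let $N$ be the unit normal \emph{pointing into} $F$. Put $A=dN$, $H=\operatorname{tr}A$, and
\[
r=|x|,\quad u=\langle x,N\rangle,\quad p=u/r,\quad e=\nabla r,\quad s=|e|^2=1-p^2,\quad q=|A|^2+\frac sr ,
\]
where $\nabla$ is the gradient on $\Sigma$. Integrals without a domain are taken over $\Sigma$ against $d\sigma=Z^{-1}e^{-r}d\mathcal H^m$. The divergence for this measure is $\dv X=\operatorname{div}X-\langle e,X\rangle$. The index form and the Jacobi operator are
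\[
Q(f,h)=\int\langle\nabla f,\nabla h\rangle-qfh,\qquad Lf=\dv\nabla f+qf ,
\]
and we write $Q(f)=Q(f,f)$. The variation formulas \cite[Section 3]{RCBM} give three facts.
\begin{itemize}
\item There is a constant $c$, the multiplier, such that $H=p-c$.
\item If $f\in C_c^\infty(\Sigma)$ and $\int f=0$, then $Q(f)\geq0$.
\item If $f\in C_c^\infty(\Sigma)$ and $\int f\neq0$, then moving $\Sigma$ with normal velocity $f$, and writing the perimeter in terms of the measure, produces a smooth function $P_f\geq I$ near $v$ with
\begin{equation}\label{barrier}
P_f(v)=I(v),\qquad P_f'(v)=c,\qquad P_f''(v)=Q(f)\Big/\Big(\int f\Big)^2 .
\end{equation}
\end{itemize}

We have $\Delta x=-HN$, $\Delta N=\nabla H-|A|^2N$, $\nabla u=rAe$ and $\Delta u=H+\langle\nabla H,x\rangle-|A|^2u$. Together with $H=p-c$, these give
\begin{gather}
\nabla H=\nabla p=Ae-\frac pr\,e,\qquad \dv e=\frac{m-s}{r}+cp-1,\label{basic}\\
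LN=\frac1r\Big(N-p\,\frac xr\Big),\qquad Lu=\frac ur-c.\label{jac}
\end{gather}

\begin{lemma}\label{cut}
The function $1/r$ is integrable on $\Sigma$, and there are $\eta_i\in C_c^\infty(\Sigma)$ with $0\leq\eta_i\leq1$, $\eta_i\to1$ pointwise and $\int|\nabla\eta_i|^2\to0$. If $n=2$, then $0\notin\partial F$.
\end{lemma}

\begin{proof}
Suppose that $n=2$ and $0\in\partial F$, and let $N_0$ be the normal there. Choose a smooth compactly supported field $W$, equal to $N_0$ near $0$, with $\int\langle W,N\rangle=0$. The sets $F_t=(\mathrm{id}+tW)(F)$ have measure $v+O(t^2)$. The function $D_t=|x+tN_0|+|x-tN_0|-2|x|$ is nonnegative. It is at least a constant times $t^2/|x|$ at the points $x\in\Sigma$ near $0$ with $|x|\geq|t|$. Hence, for a small fixed $\varepsilon$ and some $C_0>0$,
\[
P(F_t)+P(F_{-t})-2P(F)=-\int_{\Sigma\cap B_\varepsilon}D_t\,d\sigma+O(t^2)\leq-C_0t^2\log\frac1{|t|}+O(t^2).
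\]
Restoring the measure away from the support of $W$ costs $O(t^2)$. This contradicts minimality.

For $n\geq3$, the area bound shows that $1/r$ is integrable. It also shows that the origin and the singular set have zero capacity in $\partial F$; see \cite[Lemma 2.4]{SZ} or \cite[Lemma 3.1]{MR}, and use a logarithmic cutoff at the origin when $n=3$. Take a function of $r$ that equals $1$ for $r\leq i$, vanishes for $r\geq i+1$ and has slope at most $2$. Multiply it by a cutoff around the origin and the singular set whose Dirichlet energy in $B_{i+1}$ is at most $e^{-i}$. Since $\sigma$ is finite, this defines suitable functions $\eta_i$.
\end{proof}

\begin{lemma}\label{conc}
The profile $I$ is strictly concave. If $v<1/2$, then $0<I'_+(v)\leq c<1$.
\end{lemma}

\begin{proof}
The function $q$ does not vanish identically, since $s\equiv0$ forces $|A|^2=m/r^2$. So $Q(\eta_i)<0$ for large $i$. By \eqref{barrier}, the difference of $I$ and an affine function has no local minimum. As $I$ is lower semicontinuous, it is strictly concave, and $c$ is a supergradient of $I$ at $v$. The symmetry $I(v)=I(1-v)$ gives $I'_+(v)>0$ for $v<1/2$. Finally, if $v=G(R)$, then $c\leq I(v)/v\leq g(R)/G(R)<1$.
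\end{proof}

From now on $v<1/2$. We check that integration by parts is legitimate. By \eqref{basic}, $\dv e\leq-(1-c)/2$ outside some ball $B_{r_1}$. Let $w=(\min\{r,T\}-r_1)_+^j$ with $j\geq1$. The field $we$ is bounded, so the cutoffs give $\int\dv(we)=0$. Therefore
\[
\frac{1-c}{2}\int w\leq j\int_{\{r>r_1\}}(r-r_1)^{j-1}d\sigma .
\]
Letting $T\to\infty$, we see by induction that all moments of $r$ are finite. It follows that $\int(1+r)^j|\nabla\eta_i|^2\to0$ for every $j$.

Next fix $h\in C_c^\infty(\Sigma)$ with $\int h=1$. Apply stability to $f-(\int f)h$ with $f=\eta_i(1+r)^j$, and let $i\to\infty$. This gives $\int q(1+r)^{2j}<\infty$. Consequently
\begin{equation}\label{div}
\int\dv X=0
\end{equation}
for every locally Lipschitz tangent field with $|X|\leq C(1+r)^j(1+|A|)$ and integrable divergence. Let $\mathcal F$ be the space of locally Lipschitz functions on $\Sigma$ with $|f|\leq C(1+r)^j$ and $|\nabla f|\leq C(1+r)^j(1+|A|)$ for some $C$ and $j$. For $f\in\mathcal F$ we have $Q(\eta_if)\to Q(f)$, so stability holds on $\mathcal F$. In particular, $Q$ is not negative definite on any two-dimensional subspace of $\mathcal F$.

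\begin{lemma}[Nunes type lemma]\label{L}
Assume that $s\not\equiv0$. Then every $f\in\mathcal F$, whatever its mean value, satisfies
\[
Q(f)+\int\frac{f^2}{r}\geq0 .
\]
\end{lemma}

\begin{proof}
We may assume $Q(f)<0$. Then $Q$ is nonnegative on the $Q$-orthogonal complement of $f$. Hence $Q(h)\geq Q(h,f)^2/Q(f)$ for all $h\in\mathcal F$. We apply this to the components $N_1,\dots,N_n$ of $N$. The vector $V=N-px/r$ satisfies $|V|^2=\langle V,N\rangle=s$. By \eqref{jac} and \eqref{div},
\[
\sum_{i=1}^nQ(N_i)=-\int\frac sr,\qquad
\sum_{i=1}^nQ(N_i,f)^2=\Big|\int\frac{fV}{r}\Big|^2\leq\int\frac{f^2}{r}\int\frac sr .
\]
Thus $-Q(f)\int s/r\leq\int f^2/r\,\int s/r$, and we divide by $\int s/r>0$.
\end{proof}

\begin{corollary}\label{star}
Either $s\equiv0$, or $p>0$ everywhere on $\Sigma$.
\end{corollary}

\begin{proof}
Assume $s\not\equiv0$ and let $f=\max\{-u,0\}$. By \eqref{jac} and \eqref{div},
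\[
Q(f)+\int\frac{f^2}{r}=-c\int f .
\]
Since $c>0$, Lemma \ref{L} gives $f=0$, that is, $u\geq0$. At a zero of $u$ we would have $Lu\geq0$, whereas \eqref{jac} gives $Lu=-c$. So $u>0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Balls of radius less than $n+1$}

We prove (b) by an expansion to fourth order. Consider a set $\{t\theta:t>\rho(\theta),\ \theta\in S^m\}$. Put $w=G(\rho)$ and $J=g\circ G^{-1}$. The measure of this set is the mean of $w$ over $S^m$, and its perimeter is the mean of
\[
\sqrt{J(w)^2+|\nabla w|^2/\rho^2}\,.
\]
Regard $\rho$, $a=1/(J\rho^2)$ and $\lambda=(n+1)/\rho-1$ as functions of $w$. Then $\rho'=-1/J$, and
\[
J'=1-\frac m\rho,\quad J''=-ma,\quad a'=\frac{a\lambda}{J},\quad a''=\frac{a\Lambda}{J^2},\qquad
\Lambda=\lambda^2+\frac{n+1}{\rho^2}-\lambda\Big(1-\frac m\rho\Big).
\]
Take $w=G(R)+g(R)h$, where $h$ is small and has mean zero, and evaluate $\lambda$ and $\Lambda$ at $\rho=R$. Up to terms of fifth order, $R^2\big(P/g(R)-1\big)$ is the mean of
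\[
\frac{|\nabla h|^2-mh^2}{2}+\lambda\Big(\frac{h|\nabla h|^2}{2}-\frac{mh^3}{6}\Big)
+\Lambda\Big(\frac{h^2|\nabla h|^2}{4}-\frac{mh^4}{24}\Big)-\frac{|\nabla h|^4}{8R^2}.
\]
Choose $h=\varepsilon z+\varepsilon^2\beta Y$, where $z=\theta_1$ and $Y=z^2-1/n$. Put $K=m/(n(n+2))$. The means of
\[
z^2(1-z^2),\qquad mz^4,\qquad (1-z^2)^2,\qquad Y^2,\qquad z^2Y
\]
are $K$, $3K$, $(n+1)K$, $2K/n$ and $2K/n$, respectively. The terms of order $\varepsilon^2$ and $\varepsilon^3$ vanish, and the coefficient of $\varepsilon^4$ is
\[
K\Big[\frac{n+1}{n}\beta^2+\lambda\beta+\frac{\lambda^2-\lambda(1-m/R)}{8}\Big].
\]
For $\beta=-n\lambda/(2(n+1))$ this equals $-K\lambda/(4(n+1))$, which is negative when $R<n+1$. This proves (b).

\subsection{An auxiliary function}

For $0<p\leq1$ and $s=1-p^2$, put $\xi(t)=(p^2+st^2)^{1/2}$ and
\[
k(p)=\int_0^1\frac{t^{m+1}}{\xi^3}\,dt,\qquad y(p)=3p^2\int_0^1\frac{t^{m+1}}{\xi^5}\,dt,\qquad \varphi(p)=-sk(p).
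\]

\begin{lemma}\label{aux}
We have
\begin{equation}\label{ode}
y=1-(m-1)k,\qquad \varphi'=\frac yp-pk,\qquad p\varphi'=1-(m-s)k,\qquad (p\varphi)'=1-mk .
\end{equation}
If $m\geq2$, then
\begin{equation}\label{bounds}
(m-1)k\leq1,\quad |\varphi'|\leq2k,\quad (1+p)(mpk+\varphi')\leq2,\quad y^2\leq\frac{9pk}{m+2}.
\end{equation}
If $m=1$, then $y=1$ and $3k\geq4/(1+p)^2$.
\end{lemma}

\begin{proof}
Since $\frac{d}{dt}(t/\xi)^3=3p^2t^2/\xi^5$, integration by parts gives the first identity. Differentiating under the integral and using $s(1-t^2)=1-\xi^2$ gives $-sk'=y/p-3pk$. This is the second identity, and the other two follow.

For $m=2$, direct integration gives $k=(1+p)^{-2}$ and $y=p(2+p)k$. Now $(m+2)k$ is the mean of $\xi^{-3}$ for the weight $t^{m+1}$, and $y/(3p^2k)$ is the mean of $\xi^{-2}$ for the weight $t^{m+1}\xi^{-3}$. The function $\xi$ is nondecreasing in $t$, so both means are nonincreasing in $m$. This proves the assertion for $m=1$. For $m\geq2$ it gives
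\[
(m+2)k\leq\frac{4}{(1+p)^2},\qquad y\leq p(2+p)k .
\]

The first two bounds in \eqref{bounds} follow from $0\leq y\leq p(2+p)k$ and \eqref{ode}. Since $k\leq1-y$, we also get $y\leq p(2+p)/(1+p)^2$. Hence
\[
mpk+\varphi'=p+\frac{sy}{p}\leq\frac{2}{1+p}.
\]
Finally,
\[
y^2\leq pk\,\frac{4p(2+p)^2}{(m+2)(1+p)^2}\leq\frac{9pk}{m+2},
\]
because $9(1+p)^2-4p(2+p)^2=(1-p)(4p^2+11p+9)\geq0$.
\end{proof}

\subsection{Two integral formulas}

Let $F$ be isoperimetric, with $v<1/2$.

\begin{lemma}\label{two}
We have
\begin{equation}\label{qbound}
\int q\geq\frac{(1-c)^2}{m}\,P(F).
\end{equation}
Moreover, $s\equiv0$ if $m\geq2$ and $c>9/(4(m+2))$, or if $m=1$ and $16c^2>3(1+c)^2$.
\end{lemma}

\begin{proof}
If $s\equiv0$, then $p=\pm1$ and $q=(p-c)^2/m$, so \eqref{qbound} holds. Assume $s\not\equiv0$. By Corollary \ref{star}, $p>0$, so $k$, $y$ and $\varphi$ define smooth functions on $\Sigma$. Let $A^\circ$ be the traceless part of $A$, and put
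\[
\kappa=\frac{m-1}{m},\qquad b=\langle A^\circ e,e\rangle,\qquad \delta=\frac{p-c}{m}-\frac pr .
\]
Then $|b|\leq\sqrt\kappa\,s|A^\circ|$. By \eqref{basic}, $\langle\nabla p,e\rangle=b+s\delta$, and $\dv(re)=m-r+crp$. From \eqref{basic} and \eqref{ode} we obtain
\begin{align*}
\dv(\varphi e)&=\varphi\Big(\frac{m-s}{r}+cp-1\Big)+\varphi'(b+s\delta)\\
&=-\frac sr+\varphi'b+\frac{s+ks^2-cs(mpk+\varphi')}{m}.
\end{align*}
Add this to $q=|A^\circ|^2+(p-c)^2/m+s/r$, and note that $(p-c)^2+s=(1-c)^2+2c(1-p)$. The result is
\begin{equation}\label{first}
\begin{split}
q+\dv(\varphi e)=\frac{(1-c)^2}{m}&+\Big[|A^\circ|^2+\varphi'b+\frac{ks^2}{m}\Big]\\
&+\frac{c(1-p)}{m}\Big[2-(1+p)(mpk+\varphi')\Big].
\end{split}
\end{equation}

\emph{The case $m\geq2$.} The functions $k$, $y$, $\varphi$ and $\varphi'$ are bounded, so \eqref{div} applies to the fields we use. By \eqref{bounds}, the first bracket in \eqref{first} is at least
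\[
\frac{s^2}{m}\Big(k-\frac{m-1}{4}\varphi'^2\Big)\geq\frac{ks^2}{m}\big(1-(m-1)k\big)\geq0,
\]
and the second bracket is nonnegative. Integration gives \eqref{qbound}.

The Codazzi equation gives $\operatorname{div}A^\circ=\kappa\nabla H$, and $\nabla(re)=\mathrm{Id}-uA$. Therefore
\begin{align*}
\dv(rA^\circ e)&=r\Big[-p|A^\circ|^2-\frac bm+\kappa s\delta\Big],\\
\dv(rp\varphi e)&=r\Big[(1-mk)(b+s\delta)-psk\Big(\frac mr-1+cp\Big)\Big].
\end{align*}
Multiply the second line by $\kappa$, subtract the first, and integrate. The terms containing $1/r$ inside the brackets cancel, and we are left with
\begin{equation}\label{second}
\int r\big[\,p|A^\circ|^2+yb+\kappa cks^2\,\big]=0 .
\end{equation}
By \eqref{bounds}, the bracket is at least
\[
\kappa s^2\Big(ck-\frac{y^2}{4p}\Big)\geq\kappa ks^2\Big(c-\frac{9}{4(m+2)}\Big).
\]
Since $s\not\equiv0$, we conclude that $c\leq9/(4(m+2))$.

\emph{The case $m=1$.} Here $\Sigma=\partial F$ is smooth and avoids the origin. Since $p>0$, each ray from the origin meets it at most once. Differentiation shows that $e^{-r}(u-c(1+r))$ is a constant $C$ on each component. Equivalently,
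\[
rH=c+Ce^r .
\]
On an unbounded component we must have $C=0$, because $H$ is bounded. Then $p>c$, so $|d\log r/d\theta|=\sqrt s/p$ is bounded on an interval of polar angles of length at most $2\pi$. This is a contradiction. So $\Sigma$ is a single closed curve around the origin. At the minimum and the maximum of $r$ we have $H=1-c>0$. Since $c+Ce^r$ is monotone in $r$, it follows that $p>c$ everywhere.

Now $A^\circ=0$ and $pk+\varphi'=1/p$, so the right side of \eqref{first} equals
\[
(1-c)^2+(1-p)^2\Big[k(1+p)^2-\frac cp\Big].
\]
By Lemma \ref{aux} this is at least $(1-c)^2$, and \eqref{qbound} follows.

By uniqueness for ordinary differential equations, $\Sigma$ is symmetric about the line through the origin and a nearest point of $\Sigma$. Take this line as the $x_1$-axis. The curve meets it orthogonally, so $d=H-N_2/x_2$ is smooth on $\Sigma$. Let $T$ be the unit tangent, put $\ell=\langle x,T\rangle$, and denote arclength derivatives by dots. Then
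\[
\dot\ell=1-uH,\qquad \dot d=\dot H-\frac{T_2}{x_2}\,d,\qquad x_2=\ell T_2+uN_2 .
\]
Hence the derivative of $\ell d$ is $\ell\dot H-ud^2$, that is,
\[
\dv(rde)=r\big[-pd^2-sd+s\delta\big].
\]
The formula above for $\dv(rp\varphi e)$ remains valid, with $b=0$. Subtracting and integrating, we get
\[
\int r\big[\,pd^2+sd+cks^2\,\big]=0 .
\]
Since $p>c$, Lemma \ref{aux} gives
\[
4cpk\geq\frac{16cp}{3(1+p)^2}\geq\frac{16c^2}{3(1+c)^2}.
\]
If the last quotient exceeded $1$, the bracket would be a positive definite form in $(d,s)$, contradicting $s\not\equiv0$.
\end{proof}

\subsection{A lower bound for the multiplier}

Let $M=G^{-1}(1/2)$ be the median of $|x|$. Chen and Rubin \cite{CR} proved that
\begin{equation}\label{median}
n-\tfrac13<M<n .
\end{equation}

\begin{lemma}\label{mult}
If $F$ is isoperimetric with $\mu(F)=G(R)<1/2$, then
\[
\frac{m}{1-c}\geq R-(M-m).
\]
\end{lemma}

\begin{proof}
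The concave function $I$ is twice differentiable almost everywhere. At such a point $v<1/2$, choose any isoperimetric set and use \eqref{barrier} with $f=\eta_i$. Letting $i\to\infty$ and applying \eqref{qbound}, we obtain
\[
I''(v)\leq-\frac{(1-I'(v))^2}{m\,I(v)} .
\]
By Lemma \ref{conc}, the function $\rho=m/(1-I'_+)$ is finite, nonincreasing and larger than $m$ on $(0,1/2)$. Since $I\leq g\circ G^{-1}$, almost everywhere we have
\[
\rho'\leq-\frac1I\leq-\frac{1}{g\circ G^{-1}}=(G^{-1})' .
\]
The decrease of a nonincreasing function is at least the integral of minus its derivative. Integrating from $G(R)$ to $1/2$ therefore gives $\rho(G(R))-m\geq R-M$. It remains to recall that $c\geq I'_+(G(R))$.
\end{proof}

\subsection{Balls of radius at least $n+3$}

Let $R\geq n+3$, and let $F$ be isoperimetric with $\mu(F)=G(R)$. By \eqref{median}, $G(R)<1/2$.

If $m\geq2$, Lemma \ref{mult} and \eqref{median} give $m/(1-c)>m+3$. Thus
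\[
c>\frac{3}{m+3}>\frac{9}{4(m+2)}.
\]
If $m=1$, then $G(1.7)=2.7e^{-1.7}<1/2$, so $M<1.7$ and $1/(1-c)>4.3$. Thus $c>33/43$, and $16c^2>3(1+c)^2$ because $16\cdot33^2>3\cdot76^2$. In both cases Lemma \ref{two} yields $s\equiv0$.

Hence $r$ is locally constant on $\Sigma$, $p=\pm1$ and $H=pm/r$. The equation $H=p-c$ leaves two possibilities: $r=m/(1-c)$ with $p=1$, or $r=m/(1+c)$ with $p=-1$. So $\partial F$ consists of one or both of these two spheres. Both cannot occur, since $Q$ would be negative definite on the span of their indicator functions. The second cannot occur alone, since $F$ would be a centered ball of radius less than $n+1$, contrary to (b). Therefore $F$ is the exterior of a centered ball, and its measure shows that the radius is $R$. This proves (a). \qed

\section{Proof of Corollaries \ref{C1} and \ref{C2}}

\begin{proof}[Proof of Corollary \ref{C1}]
The formula for $I$ is Theorem \ref{main}(a). By \eqref{median}, $0<n+3-M<4$. By Stirling's inequality, $g\leq g(m)\leq(2\pi m)^{-1/2}$. The estimate follows from
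\[
\frac12-v_n=\int_M^{n+3}g(t)\,dt.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Put $w(t)=1-\mu(E_t)$ for $t>0$, so that $w\leq G(R)\leq v_n$. Apply the coarea formula to the distance from $E$. It shows that $w$ is locally absolutely continuous and that $-w'(t)=P(E_t)$ for almost every $t$. As long as $w>0$, Corollary \ref{C1} gives $-w'\geq g(G^{-1}(w))$, that is, $(G^{-1}\circ w)'\geq1$. Hence $w(t)\leq G(R+t)$.
\end{proof}

\end{document}
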